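# Gain laws for a probe pulse in an optically dense two-level medium: sum rule, spectral doublet, and exponential amplification by a soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amplification of a weak probe crossing a pump pulse in a dense absorbing medium is treated analytically. For an arbitrary pump, the product of the gains of all probe modes is shown to equal $\exp\iint\rho^2$, where $\rho$ is the upper-level population. For weak quasistochastic pumping, the transmission doublet is obtained in closed form. For a $2\pi$ soliton, the probe is proved to grow exponentially and to take a universal two-mode form. Its energy gain exponent is $0.64\pm0.03$ per pulse duration of soliton delay. The same exponent is the short-wave limit of a transverse instability of the soliton in the Maxwell-Bloch equations with diffraction.

## I. INTRODUCTION

This paper derives the laws by which a laser pulse amplifies a weak probe crossing it at a small angle in a dense, initially unexcited two-level medium. The treatment is analytical and includes the full reshaping of both fields by the medium.

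Bagayev *et al.* [1] observed such amplification in metastable neon. The probe spectrum showed a doublet under weak pumping and a resonant peak under strong pumping. Numerical solutions of the Maxwell-Bloch equations reproduced both features qualitatively. The doublet was associated with optical ringing [2], and the peak with solitons of self-induced transparency [3]. Later work extended the simulations to transform-limited pulses [4,5]. To our knowledge, there is still no formula for the doublet, no bound on the gain, and no growth law for the peak. The pump equations are integrable (see Ref. [6]). The probe equations, however, are not their linearization, because the phase-mismatched conjugate wave is absent.

A related problem is the transverse instability of the plane $2\pi$ pulse. It was discovered by Bol'shov, Likhanskii, and Napartovich [7], and studied numerically [8] and by long-wave perturbation theory [9]. We have not consulted the full texts of Refs. [7,8], which may contain numerical rates for short transverse waves, but we know of no proof in that limit. For the hyperbolic nonlinear Schrödinger equation, short-wave instability has been proved, with an exponentially small rate [10]. Here the rate tends to a nonzero constant.

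Section II introduces the model. Section III states the results for an arbitrary pump, a weak broadband pump, and a soliton. The derivations are given in Sec. IV, and the limitations in Sec. V.

## II. PUMP-PROBE CONFIGURATION

We use Eqs. (4) and (5) of Ref. [1] without relaxation, and set $\cos\varphi=1$ for the small crossing angle $\varphi$. Let $\tau=t-z/c$ and $\zeta=\omega_c^2z/c$, where $\omega_c$ is the cooperative frequency. The medium ends at $\zeta=Z=\omega_c^2L/c$. The pump obeys

$$\partial_\zeta\Omega_0=-p_0,\qquad \partial_\tau p_0=\Omega_0D_0,\qquad \partial_\tau D_0=-\mathrm{Re}(\Omega_0p_0^*),\tag{1}$$

and the probe obeys

$$\begin{aligned}&\partial_\zeta\Omega_1=-p_1,\qquad \partial_\tau p_1=\Omega_1D_0+\Omega_0D_1,\qquad \partial_\tau p_{-1}^*=\Omega_0^*D_1,\\ &\partial_\tau D_1=-\tfrac12(\Omega_1p_0^*+\Omega_0^*p_1+\Omega_0p_{-1}^*).\end{aligned}\tag{2}$$

Initially $D_0=1$ and the other atomic variables vanish.

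Introduce the amplitudes of an atom driven by the pump,

$$\partial_\tau a=-\tfrac12\Omega_0^*b,\qquad\partial_\tau b=\tfrac12\Omega_0a,$$

starting from $a=1$, $b=0$. Then $p_0=2a^*b$ and $D_0=1-2\rho$, with $\rho=|b|^2$. Differentiation shows that the atomic equations in (2) are solved by

$$p_1=a^{*2}u-b^2v,\qquad p_{-1}^*=a^2v-b^{*2}u,\qquad D_1=-a^*b^*u-abv,$$

where $u$ and $v$ vanish initially and

$$\partial_\tau u=a^2\Omega_1,\qquad \partial_\tau v=b^{*2}\Omega_1,\qquad \partial_\zeta\Omega_1=-a^{*2}u+b^2v.\tag{3}$$

The use of squared amplitudes is familiar from soliton perturbation theory [11]. Equations (3) imply the Manley-Rowe relation

$$\partial_\zeta|\Omega_1|^2+\partial_\tau(|u|^2-|v|^2)=0.\tag{4}$$

Thus $u$ stores probe energy, while $v$ is an atomic idler whose excitation amplifies the probe.

## III. RESULTS

### A. Arbitrary pump

Let the input pump vanish for $\tau<0$ and be any continuous complex function for $\tau\ge0$. Define the gain up to time $T$ by

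$$G=\frac{\int_{-\infty}^T|\Omega_1(\tau,Z)|^2d\tau+\int_0^Z|u(T,\zeta)|^2d\zeta}{\int_{-\infty}^T|\Omega_1(\tau,0)|^2d\tau}.$$

The second term in the numerator counts probe energy still held by the medium. Wherever the pump has returned the atoms to the ground state, $|u|=|p_1|$.

There is an orthonormal basis of input pulses that diagonalizes $G$. Their gains satisfy $G_j\ge1$ and the exact sum rule

$$\prod_jG_j=e^{\Lambda},\qquad \Lambda=\int_0^Z\!\!\int_0^T\rho^2\,d\tau\,d\zeta.\tag{5}$$

Three consequences follow.

1. Amplification has no threshold: every nonzero pump gives $G_j>1$ for some pulse, even without inversion.
2. No probe gains more than $e^\Lambda$. Moreover $\Lambda\le\frac T4\int_0^T|\Omega_0(\tau,0)|^2d\tau$, whatever the density and length.
3. Net gain is of second order in the pump intensity, so first-order spectral features only redistribute probe energy.

### B. Weak broadband pump

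Model two multimode lasers by independent noises,

$$\langle\Omega_j(t,0)\Omega_j^*(t',0)\rangle=I_j(t)\delta(t-t'),$$

with smooth, rapidly decreasing envelopes $I_j$. Put

$$R(\sigma)=\frac{\int I_1(t)I_0(t+\sigma)\,dt}{\int I_1\,dt},\qquad S_0=\int I_0\,dt.$$

Let $K(\delta)$ be the ratio of the mean output and input probe spectra at detuning $\delta$. The term $K_1$ of $K$ that is linear in the pump intensity is even in $\delta$, and is given exactly by Eq. (13) below. In a dense medium, $Z\to\infty$ at fixed group delay $\xi=Z/\delta^2$, it becomes

$$K_1=-\frac{\xi}{2\pi\sqrt Z}\int_0^\infty\frac{R'(\xi-\sigma)}{\sqrt\sigma}\,d\sigma+o(Z^{-1/2}).\tag{6}$$

The spectrum is therefore determined by the half-order derivative of the envelope cross-correlation.

The leading term vanishes in the far wings, $\xi\to0$. Toward the line center, $\xi\to\infty$, it approaches $S_0|\delta|/4\pi Z$, which is positive and also tends to zero. Hence *a symmetric amplification doublet appears for all envelope shapes and delays*.

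For coincident Gaussian envelopes, $R\propto e^{-\sigma^2/2T_0^2}$, Eq. (6) gives

$$K_1\simeq\frac{S_0\,\Phi(\xi/T_0)}{(2\pi)^{3/2}\sqrt{ZT_0}},\qquad \Phi(\eta)=\eta e^{-\eta^2/2}\Big[\frac12\sum_{n\ge0}\frac{g_n\eta^{n+1}}{(n+1)!}-g_1\Big],\tag{7}$$

where $g_n=2^{(2n-3)/4}\Gamma(n/2+1/4)$. The bracket is increasing, so there is exactly one change from attenuation to amplification, at $\eta\approx0.765$. The maximum is $\Phi\approx1.20$, at $\eta\approx2.2$. The doublet has

$$\delta_\pm\approx\pm0.68\,\omega_c\sqrt{\frac{L}{cT_0}},\qquad K_1(\delta_\pm)\approx\frac{0.076\,S_0}{\sqrt{ZT_0}}.$$

For $\omega_c/2\pi=2.6$ GHz and $L=15$ cm, as in Ref. [1], and $T_0=1.7$ ns, the peaks lie near $\pm1$ GHz.

If the probe is instead an attenuated copy of a circular Gaussian pump, $K_1$ is exactly doubled. This explains why simulations with a copied pulse and experiments with independent lasers [1] can give the same shape.

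### C. Soliton pump

The resonant $2\pi$ soliton of duration $t_p$ is

$$\Omega_0=\frac2{t_p}\,\mathrm{sech}\,x,\qquad x=\frac{\tau}{t_p}-\ell,\qquad \ell=t_p\zeta.$$

Here $\ell$ is the soliton delay in units of $t_p$. There exist an exponentially localized function $f_*(x)$ and a number $s_*$ with

$$|s_*-s_1|<0.01,\qquad s_1=\lambda_1-\lambda_1^{-1}\approx0.321+0.769i,\qquad\lambda_1=1.1+0.45i,\tag{8}$$

such that every probe of finite energy evolves as

$$\Omega_1=C_+f_*(x)e^{s_*\ell}+C_-f_*^*(x)e^{s_*^*\ell}+O(e^{0.045\ell})\tag{9}$$

in the $L^2$ norm. The coefficients $C_\pm$ are bounded linear functionals of the input. Both vanish only on a subspace of codimension two. Any other probe is trapped by the soliton, and its energy grows at the exponential rate

$$0.62<2\,\mathrm{Re}\,s_*<0.67\tag{10}$$

per unit $\ell$. This is about 2.8 dB per pulse duration of delay. The two modes take more than 93% of the total logarithmic gain $\iint\rho^2=4\ell/3$.

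The spectrum of $f_*$ is a fixed function of $\delta t_p$ and is nonzero at the line center. A broadband probe therefore condenses into a band of width of order $1/t_p$. A spectrometer that does not resolve this band records a single resonant peak. With the above medium and $t_p=0.1$ ns, one has $\ell\approx13$, and a probe matched to $f_*$ gains several thousand times.

### D. Conjugate wave and conical emission

Equations (2) omit the wave radiated by $p_{-1}$. To restore it, add the diffraction term $-i(c^2/2\omega_0\omega_c^2)\nabla_\perp^2\Omega_0$ to the right side of the field equation in (1), where $\omega_0$ is the transition frequency. Then linearize about the plane soliton. A perturbation at angle $\varphi$ has the dimensionless mismatch

$$q=\frac{\omega_0\varphi^2}{2\omega_c^2t_p}.$$

For every sufficiently large $q$, there is a perturbation localized in $x$ that grows as $e^{(s_q+iq)\ell}$, and

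$$s_q\to s_*\quad\text{as}\quad q\to\infty.\tag{11}$$

The exponent (10) is therefore not an artifact of omitting the conjugate wave. Within the paraxial model, off-axis gain has no large-angle cutoff, which provides a transient source of amplification for conical emission. In the example above, $\varphi=1^\circ$ gives $q\approx17$.

## IV. DERIVATION AND DISCUSSION

### A. Sum rule

Let $V$ map the input probe to $v(T,\cdot)$. Integrating Eq. (4) shows that $G$ is the Rayleigh quotient of $1+V^\dagger V$.

First restrict time to $[-\tau_1,T]$, and put $\alpha=a^{*2}$, $\beta=b^2$. Equations (3) read $\partial_\zeta\Omega_1=\mathsf L\Omega_1$, where $\mathsf L$ is bounded and

$$\mathsf L+\mathsf L^\dagger=\beta\beta^\dagger-\alpha\alpha^\dagger.$$

Let $U$ be the propagator. Differentiating $U(\zeta,\zeta'')U^\dagger(\zeta',\zeta'')$ in $\zeta''$ and integrating gives, for $\zeta\ge\zeta'$,

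$$U(\zeta,\zeta')-U(\zeta,0)U^\dagger(\zeta',0)=\int_0^{\zeta'}U(\zeta,\zeta'')(\alpha\alpha^\dagger-\beta\beta^\dagger)U^\dagger(\zeta',\zeta'')\,d\zeta''.$$

Define Volterra operators $X$ and $V_u$ on $L^2(0,Z)$ by the kernels $\beta^\dagger(\zeta)U(\zeta,\zeta')\beta(\zeta')$ and $-\beta^\dagger(\zeta)U(\zeta,\zeta')\alpha(\zeta')$. Multiplying the last identity by $\beta^\dagger(\zeta)$ on the left and $\beta(\zeta')$ on the right gives

$$(1+X)(1+X^\dagger)=1+VV^\dagger+V_uV_u^\dagger.\tag{12}$$

The operators $X$, $V$, $V_u$ are Hilbert-Schmidt, so $X+X^\dagger$ is of trace class. Its kernel is continuous, with diagonal $\int\rho^2d\tau$, and its trace is therefore $\Lambda$. The product formula for regularized determinants [12] gives

$$\det[(1+X)(1+X^\dagger)]=|{\det}_2(1+X)|^2e^{\Lambda}.$$

A Volterra operator has no nonzero eigenvalues, so $\det_2(1+X)=1$.

It remains to remove $V_u$, which is the response of $v(T,\cdot)$ to an initial excitation $u(-\tau_1,\cdot)$. Before the pump arrives, this excitation evolves by a contraction $C(\tau_1)$. It turns a unit step at $\zeta_0$ into $J_0(2\sqrt{\tau_1(\zeta-\zeta_0)})$. Step functions are dense, so $C\to0$ strongly as $\tau_1\to\infty$. The same holds for $C^\dagger$, by reflection of the interval.

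Now $V_u$ is a fixed Hilbert-Schmidt operator times $C$, so its Hilbert-Schmidt norm tends to zero. Meanwhile $VV^\dagger$ increases with $\tau_1$ and has trace at most $e^\Lambda-1$, so it converges in trace norm. Taking determinants in Eq. (12) proves Eq. (5).

The bound on $\Lambda$ follows from $\rho^2\le\rho$ and $\partial_\zeta|\Omega_0|^2=-4\partial_\tau\rho$.

### B. Spectral doublet

Let $J(\tau,\zeta)=J_0(2\sqrt{\zeta\tau})$ for $\tau>0$, and $J=0$ otherwise. In the linear regime, the running integral of either field is its input convolved with $J$ [2]. To lowest order, therefore,

$$\langle\rho\rangle=\frac14\int I_0(t)J^2(\tau-t,\zeta)\,dt.$$

Also $a=1-\rho/2+i\chi$, with $\partial_\tau\chi=-\frac12\mathrm{Im}(\Omega_0^*b)$. Since $J$ is real, $\langle\chi\rangle=0$. The term $b^2v$ in Eq. (3) is of second order in intensity. For an independent probe, $K_1$ is thus determined by

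$$\partial_\zeta\Omega_1+W=\langle\rho\rangle W+\int_{-\infty}^\tau\langle\rho\rangle\Omega_1\,d\tau',\qquad W=\int_{-\infty}^\tau\Omega_1\,d\tau'.$$

Use $\hat f(\delta)=\int fe^{i\delta\tau}d\tau$, with $\delta$ approached from the upper half-plane. Transform the equation, multiply by $\hat\Omega_1^*$, insert the linear solution on the right, and average. This gives

$$\partial_\zeta K_1=2\,\mathrm{Re}\,e^{i\zeta/\delta}\int e^{i\delta\sigma}n(\sigma)\Big(J+\frac i\delta\partial_\sigma J\Big)d\sigma,$$

where $n$ is the convolution of $R$ with $J^2/4$. The required transforms are

$$\hat J(\nu)=\frac i\nu e^{-i\zeta/\nu},\qquad\widehat{J^2}(\nu)=\frac i\nu\,j(\zeta/\nu),\qquad j(w)=e^{-2iw}J_0(2w).$$

The convolution theorem yields

$$\begin{aligned}K_1&=-\frac1{4\pi}\mathrm{Re}\int d\nu\,\frac{\hat R(\nu)}{\nu}\int_0^Zd\zeta\,j(\zeta/\nu)M(\nu),\\ M(\nu)&=\Big(\frac1\delta+\frac1{\delta-\nu}\Big)\exp\Big[-\frac{i\zeta\nu}{\delta(\delta-\nu)}\Big].\end{aligned}\tag{13}$$

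Reversing the signs of $\delta$ and $\nu$ conjugates the integrand, so $K_1$ is even.

Now let $\delta\to+\infty$ with $Z=\xi\delta^2$. For $|\nu|>\delta/2$, one integration by parts bounds the inner integral by $5(2+4Z/|\nu|)$. This range is negligible because $\hat R$ decreases rapidly.

For $|\nu|<\delta/2$, the symmetries $\hat R(-\nu)=\hat R^*(\nu)$ and $j(-w)=j^*(w)$ allow us to replace $M$ by $\frac12[M(\nu)-M^*(-\nu)]$. With $\zeta=\delta^2\xi'$, this difference equals

$$\frac{\nu}{\delta^2}\big[(1-2i\xi'\nu)e^{-i\xi'\nu}+o(1)\big],$$

and it is bounded by a constant times $|\nu|(1+\xi|\nu|)/\delta^2$. The Bessel asymptotics give

$$\delta\,j(\delta^2\xi'/\nu)=\Big(\frac{-i\nu}{4\pi\xi'}\Big)^{1/2}\big[1+i\,\mathrm{sgn}(\nu)\,e^{-4i\delta^2\xi'/\nu}+o(1)\big].$$

The left side is bounded in modulus by $|\nu/\xi'|^{1/2}$. The oscillating term drops out by the Riemann-Lebesgue lemma. Since

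$$\int_0^\xi\xi'^{-1/2}(1-2i\xi'\nu)e^{-i\xi'\nu}d\xi'=2\sqrt\xi\,e^{-i\xi\nu},$$

dominated convergence gives

$$\delta K_1\to-\frac{\sqrt\xi}{2\sqrt\pi}\int\frac{d\nu}{2\pi}(-i\nu)^{1/2}\hat R(\nu)e^{-i\nu\xi}.$$

This is Eq. (6) in Fourier form. For Gaussian $R$, Eq. (7) follows by expanding in $\eta$ and using

$$g_n=\int_0^\infty\sigma^{n-1/2}e^{-\sigma^2/2}d\sigma,\qquad g_{n+2}=(n+\tfrac12)g_n.$$

Finally, the first-order correction to the probe is the derivative of the cubic term of the pump solution. It is therefore symmetric in its two unconjugated fields. For a copied Gaussian probe, the two Wick pairings are equal, and each reproduces the independent-probe result. This proves the factor of two.

### C. Amplification by a soliton

#### 1. Characteristic equation

For the soliton, $a^2=A=\tanh^2x$ and $b^2=B=\mathrm{sech}^2x$. With $u,v$ rescaled by $t_p$, Eqs. (3) become $\partial_\ell\Omega_1=\mathcal L\Omega_1$, where

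$$\mathcal Lf=f'-A\int_{-\infty}^xAf+B\int_{-\infty}^xBf.$$

The domain consists of those $f$ for which $f$ and $u=\int_{-\infty}^xAf$ lie in the Sobolev space $H^1$. Modes proportional to $e^{s\ell}$ satisfy

$$f'=sf+Au-Bv,\qquad u'=Af,\qquad v'=Bf,\tag{14}$$

with $v(-\infty)=0$. Every solution of Eqs. (14) obeys

$$(|f|^2+|v|^2-|u|^2)'=2\,\mathrm{Re}\,s\,|f|^2.\tag{15}$$

For an eigenfunction, this gives $|\hat f(0)|^2=|v(\infty)|^2=2\,\mathrm{Re}\,s\,\|f\|^2$, because $A+B=1$.

Consider the operator

$$\mathcal D_s(f,u)=(f'-sf-Au,\ u'-Af)$$

from $H^1\times H^1$ to $L^2\times L^2$. For $\mathrm{Re}\,s\neq0$, it is a compact perturbation of the invertible operator with $A=1$. Its kernel is trivial, by Eq. (15) with $v$ omitted. Hence it is invertible, and the skew-symmetric operator $f\mapsto f'-Au$ is skew-adjoint.

Splitting the last term of $\mathcal L$ into symmetric and antisymmetric parts now gives

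$$\mathcal L=\mathcal H+\tfrac12B\,(B,\cdot),\qquad\|B\|^2=\tfrac43,\tag{16}$$

with $\mathcal H$ real and skew-adjoint. As usual for a rank-one perturbation, the eigenvalues with $\mathrm{Re}\,s>0$ are the roots of $F(s)=1$, where

$$F(s)=\tfrac12\big(B,(s-\mathcal H)^{-1}B\big)=s\int\frac{d\mu(\kappa)}{s^2+\kappa^2}.\tag{17}$$

The measure $\mu$ is positive, with total mass $2/3$.

The function $f=(s-\mathcal H)^{-1}B$ defines a solution $Y=(f,u,v)$ of Eqs. (14) with

$$v(\mp\infty)=1\mp F,\qquad\|f\|^2=2\,\mathrm{Re}\,F/\mathrm{Re}\,s.\tag{18}$$

We show that $F(s_1)$ is close to 1 and deduce that a root lies nearby.

#### 2. Series solution

For $s=\lambda-1/\lambda$, the exponents of Eqs. (14) at infinity are $\lambda$, $-1/\lambda$, and $0$. Let $Y_1=(f_1,u_1,v_1)$ be the solution proportional to $e^{\lambda x}$ as $x\to-\infty$. The function $W=u_1+v_1$ satisfies $W'=f_1$ and

$$W'''-sW''-(1-2B)W'+B'W=0.$$

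Set $y=(1+\tanh x)/2$ and $W=2^{\lambda/2}\sum_kc_ky^{m/2}$, with $m=\lambda+2k$. The series converges for $|y|<1$. With $d_k=c_k-c_{k-1}$ and $c_0=d_0=1$, substitution gives

$$m(m^2-sm-1)\,d_k=(m^3-6m^2+16)\,d_{k-1}-[(3-2s)m+8]\,c_{k-1}.\tag{19}$$

Using $u_1=\int(1-2y)^2dW$, we obtain at $x=0$

$$W=\sum\frac{c_k}{2^k},\qquad f_1=\sum\frac{c_k}{2^k}\frac m2,\qquad u_1=\sum\frac{c_k}{2^k}\frac8{(m+2)(m+4)}.\tag{20}$$

For $\lambda=\lambda_1$, Eq. (19) gives the following values, accurate to $2\times10^{-5}$.

| $k$ | $c_k$ | $k$ | $c_k$ |
|---|---|---|---|
| 1 | $-0.15625+0.20164i$ | 5 | $-0.02613+0.01213i$ |
| 2 | $-0.07901+0.06139i$ | 6 | $-0.02071+0.00868i$ |
| 3 | $-0.04918+0.03026i$ | 7 | $-0.01699+0.00651i$ |
| 4 | $-0.03457+0.01816i$ | 8 | $-0.01429+0.00505i$ |

For $k\ge9$, Eq. (19) implies

$$|d_k|\le\Big(1-\frac5{|m|}\Big)|d_{k-1}|+\frac4{|m|^2}|c_{k-1}|.$$

Induction from $k=8$ gives $|d_k|\le0.0032$ and $|c_k|\le0.0032(k-3)$. Replacing every $c_k$ with $k>8$ by $c_8$ therefore changes $f_1(0)$ by at most

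$$0.0032\sum_{i\ge1}i\,(8.6+i)\,2^{-8-i}=2.9\times10^{-4}.$$

It changes $u_1(0)$ and $v_1(0)$ by at most $2.5\times10^{-5}$. Summing Eqs. (20) gives

$$f_1(0)=0.3108+0.4185i,\quad u_1(0)=0.4690-0.0877i,\quad v_1(0)=0.4234+0.2094i,\tag{21}$$

with errors below $4\times10^{-4}$, $10^{-4}$, and $10^{-4}$, respectively. Consequently

$$Q=f_1(0)^2+u_1(0)^2-v_1(0)^2\quad\text{satisfies}\quad|Q|<0.0025.$$

#### 3. Bound on $F(s_1)$

For any two solutions of Eqs. (14), differentiation shows that

$$[\tilde Y,Y]=\tilde f(x)f(-x)+\tilde u(x)u(-x)-\tilde v(x)v(-x)$$

is independent of $x$. The solutions bounded at $+\infty$ form a two-dimensional space, on which $[\,\cdot\,,Y_1]$ vanishes. They are therefore exactly the solutions with $[\tilde Y,Y_1]=0$.

Choose $\tilde Y(0)=Y_1(0)+(0,0,\varepsilon)$, with $\varepsilon=Q/v_1(0)$. Then $[\tilde Y,Y_1]=0$ and $|\varepsilon|<0.0053$. Equations (15) and (21) give

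$$|\tilde v(\infty)|^2\ge|f_1(0)|^2+|v_1(0)+\varepsilon|^2-|u_1(0)|^2>0.51^2.$$

Take $Y$ from Eq. (18), so that $[Y,Y_1]=0$. Evaluating $[\tilde Y,Y]$ at $x=+\infty$ and at $x=0$ yields

$$\tilde v(\infty)(1-F)=\varepsilon\,v(0).$$

Put $E=|1-F(s_1)|$. The Cauchy-Schwarz inequality and Eq. (18) give

$$|v(0)|\le E+\sqrt{2/3}\,\|f\|\le E+2.04(1+E/2).$$

Thus $0.51E\le0.0053(2.04+2.02E)$, and $E<0.022$.

#### 4. Location of the eigenvalue

Define $N$ by $s/F=\frac32s^2+N(s^2)$. Equation (17) and the Cauchy-Schwarz inequality give $\mathrm{Im}(s/F)\ge\frac32\mathrm{Im}\,s^2$ in the first quadrant. Hence $N$ maps the upper half-plane into its closure.

We seek a zero of $\Psi=s/F-s$, which can be written as

$$\Psi(s)=(s-s_1)\big[\tfrac32(s+s_1)-1\big]+\Psi(s_1)+N(s^2)-N(s_1^2).\tag{22}$$

The bound on $E$ gives $|\Psi(s_1)|<0.019$. It follows that

$$\mathrm{Im}\,N(s_1^2)<0.019+\mathrm{Im}\big(s_1-\tfrac32s_1^2\big)<0.047.$$

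On the circle $|s-s_1|=0.01$, we have

$$r=\Big|\frac{s^2-s_1^2}{s^2-s_1^{*2}}\Big|<0.0174.$$

The Schwarz-Pick inequality then gives

$$|N(s^2)-N(s_1^2)|\le\frac{2r}{1-r}\,\mathrm{Im}\,N(s_1^2)<0.0017.$$

Since $|3s_1-1|>2.306$, the first term in Eq. (22) exceeds $0.0229$ in modulus on this circle. The other terms total less than $0.0207$. By Rouché's theorem, there is exactly one zero $s_*$ inside, which proves Eq. (8). Since $\mathcal L$ is real, $s_*^*$ is also an eigenvalue.

#### 5. Arbitrary input probe

Let $P$ be the orthogonal projector onto the invariant span of $f_*$ and $f_*^*$. Taking the real part of the trace of Eq. (16) on this span gives $\|PB\|^2=4\,\mathrm{Re}\,s_*$.

The remainder $\Omega_\perp=(1-P)\Omega_1$ obeys $\partial_\ell\Omega_\perp=(1-P)\mathcal L\Omega_\perp$. Therefore

$$\partial_\ell\|\Omega_\perp\|^2=|(B,\Omega_\perp)|^2\le\big(\tfrac43-4\,\mathrm{Re}\,s_*\big)\|\Omega_\perp\|^2\le0.09\,\|\Omega_\perp\|^2.$$

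The resulting bound extends from the domain of $\mathcal L$ to all of $L^2$ by density.

The component $P\Omega_1$ satisfies a two-dimensional linear equation with eigenvalues $s_*$ and $s_*^*$, driven by $P\mathcal L\Omega_\perp$. The operator $P\mathcal L$ is bounded, because $f_*$ lies in the domain of $\mathcal H$. Variation of constants gives Eq. (9). The inputs $f_*$ and $f_*^*$ show that $C_+$ and $C_-$ are independent.

### D. Conjugate wave

Let $h$ be the complex conjugate of the amplitude of the wave at angle $-\varphi$. Its source is $p_{-1}^*$, and it adds $b^2h$ to $\partial_\tau u$ and $a^{*2}h$ to $\partial_\tau v$. For perturbations proportional to $e^{(s+iq)\ell}$, the full linearized equations are

$$\mathcal D_s(f,u)=B\,(-v,h),\qquad\mathcal D_{s+2iq}(h,v)=B\,(-u,f).\tag{23}$$

Take $s$ in the closed disk (8), and $(f,u)$ of unit $H^1$ norm. The second equation has a unique solution $(h,v)$ in $H^1\times H^1$, analytic in $s$. It satisfies

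$$(|v|^2-|h|^2)'=-2\,\mathrm{Re}\,s\,|h|^2+2B\,\mathrm{Re}(h^*u+v^*f).\tag{24}$$

Write $v_m=\sup|v|$, and let $C$ denote constants independent of $q$ and $s$. Integrating Eq. (24) over the line gives $\|h\|\le C(1+\sqrt{v_m})$. Next,

$$h(x)=-\int_x^\infty e^{(s+2iq)(x-x')}(Av-Bu)\,dx'.$$

One integration by parts, with $v'=Ah+Bf$, gives $\sup|h|\le C(1+v_m)/q$. Integrating Eq. (24) only up to $x$ gives

$$|v(x)|^2\le\sup|h|^2+C\,(\sup|h|+v_m)\int_{-\infty}^xB.$$

For large $q$, these inequalities imply $v_m\le C$, $\sup|h|\le C/q$, and $|v(-\ln q)|\le C/q$. Integrating $v'=Ah+Bf$ from $x=-\ln q$, we find

$$\Big|v(x)-\int_{-\infty}^xBf\Big|\le C\,\frac{|x|+\ln q}{q}.$$

After $(h,v)$ is eliminated, Eqs. (23) take the form $\mathcal T_q(s)(f,u)=0$. The estimates show that $\mathcal T_q$ differs by $O(q^{-1}\ln q)$ in operator norm from the operator $\mathcal T_\infty$ of Eqs. (14).

The latter is Fredholm of index zero. It is invertible on any small circle about $s_*$, but has a kernel at $s_*$. Suppose $\mathcal T_q$ were invertible throughout the enclosed disk for a sequence $q\to\infty$. The maximum principle would then bound $\mathcal T_q^{-1}(s_*)$ uniformly, which contradicts the existence of that kernel. Hence, for large $q$, the operator $\mathcal T_q$, also of index zero, has a kernel at some point of every such disk. This proves Eq. (11).

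## V. CONCLUSION

The two amplification regimes simulated in Ref. [1] obey different laws. The weak-pump doublet is a first-order redistribution of probe energy, with shape (6) and a splitting proportional to $\omega_c\sqrt{L/cT_0}$. A soliton produces net exponential gain, with the universal exponent (10), and this gain persists when diffraction and the conjugate wave are included. For any pump, the total logarithmic gain is fixed by the sum rule (5).

The results assume a weak probe and times short compared with relaxation and Doppler dephasing. Equation (6) is of first order in the pump intensity. Equations (8)–(11) concern an isolated resonant soliton and do not describe its formation from a quasistochastic pulse. We have not derived the cone angle, the strong-probe asymmetry, or the broad pedestal reported in Ref. [1]. All numerical values come from the displayed formulas and series, and no simulation is used.
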